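\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Classification for nonlocal $p$-Laplace equations]{Uniqueness and classification of nonnegative solutions to weighted doubly $D^{1,p}$-critical quasi-linear Hartree equations with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
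We prove that the equation
\[
-\Delta_pu-\mu|x|^{-p}u^{p-1}=\left(|x|^{-2p}\ast u^p\right)u^{p-1}\quad\text{in }\R^N
\]
has exactly one nontrivial nonnegative solution in $D^{1,p}(\R^N)$, up to dilations (and translations if $\mu=0$), for all $1<p<\frac N2$ and $0\le\mu<(\frac{N-p}{p})^p$. This settles the uniqueness problem left open by Dai, Li and Liu and by Cao, Dai and Li. More generally, we treat the critical nonlinearity $|x|^{-s}\big(|x|^{-\sigma}\ast(|x|^{-\ts}u^q)\big)u^{q-1}$ with $0<\sigma<N$ and $q\ge1$. A nontrivial solution exists if and only if $s=\ts$, and it is then unique up to the same symmetries. The proof slides the logarithmic derivatives of two solutions, and uses a monotonicity property of ball averages of Riesz potentials which holds for every order.
\end{abstract}

\maketitle
{\small {\bf Keywords:} $p$-Laplacian; Hartree nonlinearity; Hardy potential; Uniqueness; Sharp asymptotic estimates; Moving planes; Sliding method.}

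\section{Introduction}
\subsection{Background and setting of the problem}
This paper concerns the quasi-linear Schr\"odinger--Hartree equation
\begin{equation}\label{main}
-\Delta_pu-\frac{\mu}{|x|^p}u^{p-1}=\left(|x|^{-2p}\ast u^p\right)u^{p-1}\ \text{ in }\R^N,\qquad 0\le u\in D^{1,p}(\R^N),
\end{equation}
where $N\ge3$, $1<p<\frac N2$ and $0\le\mu<\bar\mu:=a^p$, with $a:=\frac{N-p}{p}$. It is invariant under rotations and under the dilations $u\mapsto\lambda^au(\lambda\,\cdot)$, and also under translations if $\mu=0$. Solutions were obtained by minimization by Lions \cite{Lions} for $\mu=0$ and by Su and Chen \cite{SC} in general.

For the local nonlinearity $u^{p^\star-1}$, $p^\star=\frac{Np}{N-p}$, solutions are classified in two steps. One first proves radial symmetry (see \cite{Vetois,Sciunzi,OSV}), and then studies an ordinary differential equation. For \eqref{main}, the first step is due to Dai, Li and Liu \cite{DLL} when $\mu=0$, and to Cao, Dai and Li \cite[Theorem 1.7]{CDL} when $\mu>0$. These papers also give sharp asymptotic estimates, and they cover the kernels $|x|^{-\sigma}$ with $\sigma\le2p$. For $\mu=0$, Le \cite{Le} recently extended the first step to $\sigma>2p$, as long as the critical power exceeds $1$. The second step is harder than in the local case, since the radial equation is still nonlocal. Uniqueness of the radial profile was conjectured in \cite{DLL} and left open in \cite{CDL}.

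The uniqueness results that we know of are semi-linear. For $p=2$ and $\mu=0$, conformal invariance leads to explicit solutions \cite{DY,GHPS}. For $p=2$ and $\mu>0$, Gu and Yang \cite{GY} proved uniqueness and nondegeneracy for the Newton kernel $\sigma=N-2$, for which the problem becomes a system of two ordinary differential equations. Their theorem applies to \eqref{main} when $p=2$ and $N=6$. Related recent work includes \cite{Lu} on Hardy--Littlewood--Sobolev extremizers and \cite{FLZ,XZZ} on the subcritical Choquard equation. The uniqueness theorems of \cite{Lu,XZZ} use total positivity of the radial Riesz kernel and require $\sigma\le N-2$.

\subsection{Main results}
We classify the solutions of \eqref{main} for all values of the parameters.

\begin{thm}[Classification of solutions to \eqref{main}]\label{T1}
Let $N\ge3$, $1<p<\frac N2$ and $0\le\mu<\bar\mu$. There is a positive, radial, strictly decreasing solution $U$ of \eqref{main} such that every nontrivial weak solution has the form
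\begin{equation}\label{form}
u(x)=\lambda^{\frac{N-p}{p}}U\big(\lambda(x-x_0)\big),\qquad\lambda>0,\ x_0\in\R^N,
\end{equation}
with $x_0=0$ if $\mu>0$.
\end{thm}

\subsection{Extensions to weighted nonlocal equations}
Theorem \ref{T1} is a special case of a result for
\begin{equation}\label{gen}
-\Delta_pu-\frac{\mu}{|x|^p}u^{p-1}=\frac{u^{q-1}}{|x|^{s}}\int_{\R^N}\frac{u^q(y)}{|x-y|^\sigma|y|^{\ts}}\,dy,\qquad 0\le u\in D^{1,p}(\R^N),
\end{equation}
where $q:=\frac{p(2N-\sigma-s-\ts)}{2(N-p)}$ is the critical exponent. Throughout the paper we assume
\begin{equation}\label{hyp}
\begin{gathered}
1<p<N,\qquad 0\le\mu<\bar\mu,\qquad 0<\sigma<N,\\
0\le s,\ts<p,\qquad |s-\ts|<\sigma,\qquad 2q>p,\qquad q\ge1 .
\end{gathered}
\end{equation}
If $q=1$, we read $u^{q-1}$ as $1$. The general equation of \cite{CDL} is the case $\ts=0$, $\sigma+s\le2p$; there $q\ge p$. When $s=\ts=0$ and $p\ge\frac{2N}{N+2}$, every $\sigma\in(0,N)$ is admissible. For $p=2$, $\mu=0$ and equal weights, \eqref{gen} was studied in \cite{DGY}.

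Let $0\le\gamma_1<a<\gamma_2\le\frac{N-p}{p-1}$ be the zeros of
\[
F(w):=(N-p)w^{p-1}-(p-1)w^p-\mu,\qquad w\ge0 .
\]
Put $\Gamma(r):=r^{-\gamma_1}$ for $r\le1$, and for $r>1$ put
\[
\Gamma(r):=\begin{cases}
r^{-\gamma_2}&\text{if }(p-q)\gamma_2<\sigma+s-p,\\
r^{-\gamma_2}(1+\log r)^{\frac1{p-q}}&\text{if }(p-q)\gamma_2=\sigma+s-p,\\
r^{-\frac{\sigma+s-p}{p-q}}&\text{if }(p-q)\gamma_2>\sigma+s-p .
\end{cases}
\]
We call the first case \emph{fast} and the other two \emph{slow}. The slow cases occur only when $q<p<2$. For $\mu=s=\ts=0$, this trichotomy was found by Le \cite{Le}.

\begin{thm}[Sharp asymptotic estimates and radial symmetry]\label{T2}
Assume \eqref{hyp} and let $u$ be a nontrivial weak solution of \eqref{gen}. Then $u\in C^{1,\alpha}_{loc}(\R^N\setminus\{0\})$ for some $\alpha>0$, and
\begin{equation}\label{est}
c\,\Gamma(|x|)\le u(x)\le C\,\Gamma(|x|),\qquad|\nabla u(x)|\le C\,\frac{u(x)}{|x|}\qquad(x\ne0).
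\end{equation}
Moreover, $u$ is radial and strictly decreasing about a point, which is the origin unless $\mu=s=\ts=0$.
\end{thm}

\begin{thm}[Classification of solutions to \eqref{gen}]\label{T3}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] If $s\ne\ts$, the only weak solution of \eqref{gen} is $u\equiv0$.
\item[(ii)] If $s=\ts$, there is a positive radial solution $U$ such that every nontrivial weak solution has the form \eqref{form}, with $x_0=0$ unless $\mu=s=0$. The function $-rU'(r)/U(r)$ is strictly increasing and tends to $\gamma_1$ as $r\to0$.
\end{itemize}
\end{thm}

\begin{cor}[Extremal functions]\label{C}
Assume \eqref{hyp} and $s=\ts$. The best constant $S$ in
\begin{equation}\label{ineq}
S\left(\iint\frac{|u(x)|^q|u(y)|^q}{|x|^s|x-y|^\sigma|y|^s}\,dx\,dy\right)^{\frac p{2q}}\le\int_{\R^N}\Big(|\nabla u|^p-\mu\frac{|u|^p}{|x|^p}\Big)dx
\end{equation}
is attained. The extremals are exactly the nonzero multiples of the solutions in Theorem \ref{T3}(ii).
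\end{cor}

\begin{rem}
Theorem \ref{T2} removes the restrictions $\sigma+s\le2p$ and $q\gamma_1+1<N$ of \cite[Theorem 1.10]{CDL}. Theorem \ref{T3}(i) shows that the general equation of \cite{CDL} has no nontrivial solution when $s>0$. This corrects the existence statement in Subsection 1.3 of the arXiv version of that paper. The minimization problem used there leads to the symmetrized weight $\frac12(|x|^{-s}+|y|^{-s})$, and hence to a different equation.
\end{rem}

\begin{rem}
We do not treat $q<1$, where the nonlinearity is singular at $u=0$. We also do not discuss nondegeneracy or solutions of infinite energy.
\end{rem}

To prove uniqueness, we view $w=-ru'/u$ as a front in the variable $\log r$, and apply the sliding method of Berestycki and Nirenberg \cite{BN} to two such fronts. Logarithmic derivatives are also central in \cite{GY}, and the comparison of two solutions at all relative scales is used in \cite{Lu}. Two points allow us to reach every $p$ and $\sigma$. First, the Riesz kernel \emph{averaged over balls} is totally positive of order two for all $0<\sigma<N$ (Lemma \ref{TP}). Second, there is an integrating factor through which the radial equation sees the potential only in such averages (see \eqref{flux}).

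Section \ref{s2} contains the preliminaries. Sections \ref{s3} and \ref{s4} give the asymptotic estimates and the symmetry. Section \ref{s5} proves uniqueness of radial solutions, and Section \ref{s6} completes the proofs. We write $A\asymp B$ if $cB\le A\le CB$. Constants may depend on the parameters and on the solutions considered.

\section{Preliminaries}\label{s2}
\subsection{Notation and some key inequalities}
Write $Hu:=-\Delta_pu-\mu|x|^{-p}u^{p-1}$ and $If:=|x|^{-\sigma}\ast f$. To a solution $u$ we associate
\[
v:=|x|^au,\qquad f:=|x|^{-\ts}u^q,\qquad V:=If,\qquad W:=|x|^{p-s}Vu^{q-p},
\]
so that $Hu=|x|^{-s}Vu^{q-1}=W|x|^{-p}u^{p-1}$. The numbers $\kappa_\pm:=\frac12(\sigma\pm(s-\ts))$ are positive, and
\begin{equation}\label{exp}
qa+\ts=N-\kappa_+,\qquad(p-q)a=\kappa_-+s-p=\kappa_++\ts-p .
\end{equation}
Let $dm:=|x|^{-N}dx$, and let $\|\cdot\|_r$ be the norm of $L^r(m)$. The Hardy--Sobolev inequality reads $\||x|^au\|_r\le C\|\nabla u\|_{L^p}$ for $p\le r\le p^\star$. Define
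\[
\K g(x):=\int\K(x,y)g(y)\,dm(y),\qquad\K(x,y):=\frac{|x|^{\kappa_-}|y|^{\kappa_+}}{|x-y|^\sigma}.
\]
Then $|x|^{\kappa_-}V=\K(v^q)$ and $W=v^{q-p}\K(v^q)$. The kernel is dilation invariant. The norm $\|\K(x,\cdot)\|_\rho$ is finite and independent of $x$ for $1\le\rho<N/\sigma$, and
\begin{equation}\label{pow}
\K(|\cdot|^\beta)=C_\beta|x|^\beta\qquad\text{for }-\kappa_+<\beta<\kappa_- .
\end{equation}
We also have
\begin{equation}\label{bil}
\int g_1\,\K g_2\,dm\le C\|g_1\|_r\|g_2\|_r\qquad\text{for }\ r_0:=\tfrac{2N}{2N-\sigma}\le r\le2 .
\end{equation}
Indeed, $r=2$ is Schur's test. On $|x-y|\le|x|/2$ the kernel is at most $C(|x||y|)^{\sigma/2}|x-y|^{-\sigma}$, and the Hardy--Littlewood--Sobolev inequality gives $r=r_0$ for this part. The remaining part is bounded, so it satisfies \eqref{bil} with $r=1$ as well as $r=2$. Now interpolate.

Put $\ell:=\min\{p^\star,2q\}>p$. Then $r_0\le\ell/q\le2$. Hence both sides of \eqref{gen} are bounded functionals on $D^{1,p}(\R^N)$, and a weak solution is a function for which they agree.

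If $u$ is positive, radial and nonincreasing, we put $t:=\log r$ and $w:=-ru'/u$. A dot denotes $d/dt$. Direct computation gives
\begin{equation}\label{ric}
r^pu^{1-p}Hu=\frac{d}{dt}\big(w^{p-1}\big)+F(w).
\end{equation}
The function $F$ increases on $[0,a]$ and decreases on $[a,\infty)$, and $F(a)=\bar\mu-\mu>0$.

We use the following inequality from \cite[Lemma 3.1]{OSV}. For positive $C^1$ functions $u_1,u_2$,
\begin{multline}\label{pic}
|\nabla u_1|^{p-2}\nabla u_1\cdot\nabla\frac{u_1^p-u_2^p}{u_1^{p-1}}-|\nabla u_2|^{p-2}\nabla u_2\cdot\nabla\frac{u_1^p-u_2^p}{u_2^{p-1}}\\
\ge c_p\min\{u_1^p,u_2^p\}\big(|\nabla\log u_1|+|\nabla\log u_2|\big)^{p-2}\Big|\nabla\log\frac{u_1}{u_2}\Big|^2 .
\end{multline}
It yields a variant of the comparison principles of Xiang \cite{Xiang}.

\begin{lem}\label{comp}
Let $\Omega$ be $\{|x|>R\}$ or $\{0<|x|<R\}$, let $\theta\le p$, and let $g\ge0$ be continuous. Suppose that $u_1,u_2\in C^1(\overline\Omega\setminus\{0\})$ are positive, with $Hu_1\le gu_1^{\theta-1}$ and $Hu_2\ge gu_2^{\theta-1}$ in $\Omega$. Suppose also that $\nabla u_1\in L^p(\Omega)$ and that $|x|^au_1\to0$ as $|x|\to\infty$, respectively $|x|\to0$. If $u_1\le u_2$ on $\partial B_R$, then $u_1\le u_2$ in $\Omega$.
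\end{lem}

\begin{proof}
Test the inequality for $u_i$ with $\eta u_i^{1-p}(u_1^p-u_2^p)_+$ and subtract. Here $\eta$ cuts off the end of $\Omega$ across $A=B_{2\rho}\setminus B_\rho$. The Hardy terms cancel, and the terms with $g$ are nonpositive. Since $-\Delta_pu_2\ge0$, the logarithmic Caccioppoli inequality gives $\int_A|\nabla\log u_2|^p\le C\rho^{N-p}$. So the terms with $\nabla\eta$ are at most $C\eps\|\nabla u_1\|_{L^p(A)}^{p-1}+C\eps^p$, where $\eps=\sup_A|x|^au_1\to0$. By \eqref{pic}, $(\log(u_1/u_2))_+$ is constant, and hence zero.
\end{proof}

\subsection{Ball averages of Riesz potentials}
Put $\chi_r:=I\one_{B_r}$ and $k_r(y):=\int_{\partial B_r}|x-y|^{-\sigma}dS(x)$. Then $\int_{B_r}If=\int\chi_rf$ and $\int_{\partial B_r}If=\int k_rf$.

\begin{lem}\label{TP}
Let $0<\sigma<N$ and $r>0$. Then $\Lambda(\rho):=\int_{B_\rho}k_r\big/\int_{B_\rho}\chi_r$ is strictly increasing in $\rho$.
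\end{lem}

\begin{proof}
Let $J(r,\rho):=\iint_{B_r\times B_\rho}|x-y|^{-\sigma}dx\,dy$ and $L(t):=\log J(e^t,1)$. By homogeneity, $r\Lambda(\rho)=r\partial_r\log J=L'(\log r-\log\rho)$. So we must show that $L$ is strictly concave.

Let $X,Y$ be independent and uniformly distributed on the spheres of radii $r$ and $\rho$ in $\R^{N+2}$. Their projections to $\R^N$ are uniformly distributed in $B_r$ and $B_\rho$. The law of $X-Y$ is rotation invariant and $\sigma<N$, so $J=c(r\rho)^N\,\mathbb E|X-Y|^{-\sigma}$. Put $\beta:=\frac{N-\sigma}2>0$. For $\rho\le r$, the classical formula for spherical means and Euler's integral give
\[
\mathbb E|X-Y|^{-\sigma}=r^{-\sigma}\,{}_2F_1\Big(\frac\sigma2,-\beta;\frac N2+1;\frac{\rho^2}{r^2}\Big)
=c\int_\R e^{\sigma\xi/2}(1-r^2e^\xi)_+^\beta(1-\rho^2e^\xi)_+^\beta\,d\xi .
\]
The last expression is symmetric, so it is valid for all $r,\rho$. Its integrand is log-concave in $(\log r,\xi)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $L$ is concave. On each of $\{t<0\}$ and $\{t>0\}$, the hypergeometric formula shows that $L$ is real analytic and not affine. Hence $L$ is strictly concave.
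\end{proof}

\begin{lem}\label{ratio}
Let $f_1,f_2$ be positive, radial and continuous on $\R^N\setminus\{0\}$. Assume that $V_i=If_i$ is locally integrable in $\R^N$ and continuous away from $0$. Suppose that $f_1$ and $f_2/f_1$ are nonincreasing, and that $f_2/f_1$ is not constant. Then $\cR(r):=\int_{B_r}V_2\big/\int_{B_r}V_1$ satisfies
\[
V_2(r)/V_1(r)<\cR(r),\quad\text{equivalently}\quad\cR'(r)<0,\qquad\text{for all }r>0 .
\]
\end{lem}

\begin{proof}
Fix $r$ and let $g:=f_2-\cR(r)f_1=g_+-g_-$. Then $\int\chi_rg=0$ and $g\not\equiv0$. There is $b\in(0,\infty)$ such that $g_+=0$ outside $B_b$ and $g_-=0$ in $B_b$. The function $g_+=f_1(f_2/f_1-\cR(r))_+$ is nonincreasing, so it is a superposition of the functions $\one_{B_\rho}$ with $\rho\le b$. Lemma \ref{TP} gives $\int k_rg_+\le\Lambda(b)\int\chi_rg_+$. Since $\Lambda'\ge0$, we also have $k_r(y)\ge\Lambda(|y|)\chi_r(y)>\Lambda(b)\chi_r(y)$ for a.e. $|y|>b$. Hence $\int k_rg<\Lambda(b)\int\chi_rg=0$, which is the claim.
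\end{proof}

\section{Regularity and sharp asymptotic estimates}\label{s3}
In this section and the next, $u$ is a nontrivial weak solution of \eqref{gen}.

\begin{lem}\label{reg}
On $\R^N\setminus\{0\}$, $u$ is positive and locally $C^{1,\alpha}$, and $V$ is continuous. The functions $v$ and $\K(v^\theta)$, $\theta>0$, are bounded and tend to $0$ as $|x|\to0$ and as $|x|\to\infty$.
\end{lem}

\begin{proof}
For $k\ge1$ let $Y(k):=\|v\one_{\{v>k\}}\|_\ell$. Test the equation with $\varphi=(u-k|x|^{-a})_+$. On $\{v>k\}$ we have $|\nabla(k|x|^{-a})|\le au/|x|$. The Hardy--Sobolev and Young inequalities therefore give
\[
Y(2k)^p\le C\|\nabla\varphi\|_{L^p}^p\le C\int_{\{v>k\}}\big(v^p+v^q\K(v^q)\big)\,dm .
\]
Split $\K(v^q\one_{\{v\le k\}})(x)$ at $|x-y|=\eps|x|$, where $\eps\le\frac12$. The inner part is at most $Ck^q\eps^{N-\sigma}$. The outer part of the kernel has norm at most $C\eps^{-\sigma/2}$ in $L^\rho(m)$ for $1\le\rho\le2N/\sigma$. As $v^q\in L^{\ell/q}(m)$, it contributes at most $C\eps^{-\sigma/2}$. Taking $\eps=\frac12k^{-2q/(2N-\sigma)}$, we get
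\[
\K(v^q\one_{\{v\le k\}})\le Ck^{q(r_0-1)}\le Ck^{\ell-q}.
\]
Applying \eqref{bil} to $v^q\one_{\{v>k\}}$, we conclude that $Y(2k)^p\le C(Y(k)^\ell+Y(k)^{2q})\le CY(k)^\ell$. Since $\ell>p$ and $Y(k)\to0$, the function $Y$ decays faster than any power of $k$. Thus $v\in L^r(m)$ for all $r\in[p,\infty)$. By H\"older's inequality, $\K(v^q)$ is bounded and continuous.

On $B_4\setminus B_{1/4}$, the functions $u_R=R^au(R\,\cdot)$ satisfy $|\Delta_pu_R|\le C(u_R^{p-1}+u_R^{q-1})$. The right side is bounded in every $L^r$, uniformly in $R$. By the interior estimates of \cite{Serrin,DiB,Tolk}, the $u_R$ are bounded in $C^{1,\alpha}(B_2\setminus B_{1/2})$. They tend to $0$ in $L^{p^\star}(B_2\setminus B_{1/2})$ as $R\to0$ or $R\to\infty$, and hence uniformly. This proves the claim for $v$. The claim for $\K(v^\theta)$ follows by scaling and dominated convergence. Positivity follows from the strong maximum principle.
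\end{proof}

The next proof uses barriers as in \cite{Xiang}. For $\mu=s=\ts=0$, a decay bootstrap like Step 2 is carried out in \cite{Le}.

\begin{prop}\label{asy}
The estimates \eqref{est} hold, $W$ is bounded, and there is $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] $W\le C|x|^\delta$ for $|x|\le1$.
\item[(ii)] For $|x|\ge1$, we have $W\le C|x|^{-\delta}$ in the fast case and $f\le C|x|^{-N-\delta}$ in the slow cases.
\item[(iii)] If $p\ge2$, the fast case holds and $|\nabla u|\ge cu/|x|$ for large $|x|$.
\end{itemize}
\end{prop}

\begin{proof}
Put $b_-:=a-\gamma_1$ and $b_+:=\gamma_2-a$. By \eqref{exp}, the fast case means $(p-q)b_+<\kappa_+$. Since $b_-\le a$, the analogous condition $(p-q)b_-<\kappa_-$ always holds. If $p\ge2$, then $b_+\le a$, so the fast case holds. Comparison with multiples of $|x|^{-\gamma_i}$ (Lemma \ref{comp} with $g=0$) gives
\begin{equation}\label{low}
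v\ge c|x|^{b_-}\ \text{ for }|x|\le1,\qquad v\ge c|x|^{-b_+}\ \text{ for }|x|\ge1 .
\end{equation}
We now argue at infinity. At the origin, Steps 1 and 2 apply with $|x|,b_+,\kappa_+$ replaced by $|x|^{-1},b_-,\kappa_-$ in the bounds for $v$ and $W$.

\emph{Step 1: $v\le C|x|^{-\delta}$ for some $\delta>0$.} For $\eta\ge0$, let $\bar v=\eta+|x|^{-\delta}$ and $\bar u=|x|^{-a}\bar v$. The corresponding $w$ satisfies $|w-a|\le\delta$ and $|\dot w|\le\delta^2$. For small $\delta$, \eqref{ric} gives $H\bar u\ge c_0|x|^{-p}\bar u^{p-1}$, where $c_0=\frac12F(a)$. If $q\ge p$, then $W\to0$, and the claim follows from Lemma \ref{comp} with $\theta=p$ and $\eta=0$.

Let $q<p$ and $\eta>0$, and put $A:=\sup v/\bar v<\infty$. By the Cauchy--Schwarz inequality and \eqref{pow},
\[
\K(v^q)\le\big(\K v^{4q-2p}\big)^{1/2}\big(\K v^{2p-2q}\big)^{1/2}\le C\big(\K v^{4q-2p}\big)^{1/2}(A\bar v)^{p-q}.
\]
By Lemma \ref{reg}, there is $R$, independent of $\eta$, such that $\K(v^q)\le c_0(A\bar v/2)^{p-q}$ for $|x|\ge R$. So for every $A'\ge A/2$, the function $A'\bar u$ is a supersolution in $\{|x|>R\}$ of
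\begin{equation}\label{frozen}
H\phi=|x|^{-s}V\phi^{q-1}.
\end{equation}
Lemma \ref{comp} with $\theta=q$ gives $A\le\max\{A/2,R^\delta\sup v\}$. Thus $A\le R^\delta\sup v$, and we let $\eta\to0$.

\emph{Step 2: decay of $W$.} If $q\ge p$, Step 1 and \eqref{pow} show that $W$ decays like a power. Let $q<p$, and suppose that $v\le C|x|^{-b}$ with $b>0$. Then $\K(v^q)\le C|x|^{-\kappa}$ for $0<\kappa<\min\{qb,\kappa_+\}$. If $0<b'<b_+$ and $(p-q)b'\le\kappa$, large multiples of $|x|^{-a-b'}$ are supersolutions of \eqref{frozen} in $\{|x|>1\}$. Hence $v\le C|x|^{-b'}$. Since $q>p-q$, iteration gives
\begin{equation}\label{boot}
v\le C_b|x|^{-b}\qquad\text{for all }\ 0<b<\min\{b_+,\kappa_+/(p-q)\}.
\end{equation}
In the fast case we can therefore take $\kappa>(p-q)b_+$, and \eqref{low} shows that $W$ decays like a power. The same argument at the origin proves (i).

\emph{Step 3: sharp bounds.} In the fast case, let $\bar u$ be the radial function with $w=\gamma_2-r^{-\eps}$ for large $r$. Then $\bar u\asymp r^{-\gamma_2}$, $\dot w>0$, and $F(w)\ge cr^{-\eps}\ge W$ if $\eps$ is small and $r$ is large. Lemma \ref{comp} with $\theta=p$ gives $u\le Cr^{-\gamma_2}$. At the origin we use $w=\gamma_1+r^\eps$, for which $F(w)\ge cr^{p\eps}\ge W$. Together with \eqref{low}, this gives $u\asymp\Gamma$ near $0$, and also near infinity in the fast case.

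In the slow cases, \eqref{boot} holds for some $b$ with $qb>\kappa_+$. So $f=|x|^{\kappa_+-N}v^q$ is integrable and satisfies (ii), and $V\asymp|x|^{-\sigma}$ for large $|x|$. By \eqref{ric}, $H\Gamma\asymp r^{-s-\sigma}\Gamma^{q-1}$ for large $r$. Hence small multiples of $\Gamma$ are subsolutions of \eqref{frozen}, and large multiples are supersolutions. This gives $u\asymp\Gamma$, and shows that $W$ is bounded.

In all cases, scaling and the interior gradient estimate now give $|\nabla u|\le Cu/|x|$. For the lower bound in (iii) we quote \cite[Theorem 1.4]{CDL}. It states in particular the following: if $0\le u\in D^{1,p}(\R^N)$ is a nontrivial solution of $Hu=W|x|^{-p}u^{p-1}$ with $0\le W\le C\min\{|x|^\delta,|x|^{-\delta}\}$, then $|\nabla u|\ge c|x|^{-\gamma_2-1}$ for large $|x|$.
\end{proof}

\section{Radial symmetry and monotonicity}\label{s4}
We move planes with the test functions of \cite{OSV,CDL}. As in \cite{Le}, the strict inequality at the limiting position comes from the right-hand side of the equation. No information on the size or shape of the critical set is needed.

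\begin{prop}\label{sym}
The solution $u$ is radial and nonincreasing about a point, which is the origin unless $\mu=s=\ts=0$.
\end{prop}

\begin{proof}
If $\mu=s=\ts=0$, translation invariance shows that $u\in C^1(\R^N)$ and that $V$ is continuous and vanishes at infinity. In this case we place the origin at a maximum point of $V$.

For $\lambda<0$, let $\Sigma_\lambda=\{x_1<\lambda\}$, $x_\lambda=(2\lambda-x_1,x')$ and $u_\lambda(x)=u(x_\lambda)$. Put
\[
\psi_\lambda:=\Big(\log\frac u{u_\lambda}\Big)_+\one_{\Sigma_\lambda},\quad
\omega_\lambda:=u^p\big(|\nabla\log u|+|\nabla\log u_\lambda|\big)^{p-2},\quad
E_\lambda(\phi):=\int\omega_\lambda|\nabla\phi|^2dx .
\]
The direction $e_1$ is arbitrary, so it suffices to prove that $\psi_\lambda\equiv0$ for all $\lambda<0$. Since $|x_\lambda|<|x|$ in $\Sigma_\lambda$, \eqref{est} gives $\psi_\lambda\le C$ uniformly in $\lambda$.

\emph{Step 1: two integral inequalities.} For $x\in\Sigma_\lambda$,
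\begin{equation}\label{refl}
V(x)-V_\lambda(x)=\int_{\Sigma_\lambda}\Big(\frac1{|x-y|^\sigma}-\frac1{|x_\lambda-y|^\sigma}\Big)(f-f_\lambda)(y)\,dy\le q\,I(f\psi_\lambda)(x).
\end{equation}
Write $-\Delta_pu=Qu^{p-1}$, where $Q=\mu|x|^{-p}+|x|^{-s}Vu^{q-p}$. On $\{\psi_\lambda>0\}$ we have $u\asymp u_\lambda$, $u^p-u_\lambda^p\le pu^p\psi_\lambda$, and
\[
Q-Q_\lambda\le C|x|^{-s}u^{q-p}\big(I(f\psi_\lambda)+(q-p)_+V\psi_\lambda\big).
\]
Test the equations for $u$ and $u_\lambda$ in $\Sigma_\lambda$ with $u^{1-p}(u^p-u_\lambda^p)_+$ and $u_\lambda^{1-p}(u^p-u_\lambda^p)_+$. We cut off at distance $\rho$ from $0_\lambda$ and at radius $R$. By \eqref{est}, the errors are $O(\rho^{N-p})$ and $O(R^{N-p}\Gamma(R)^p)$, and both tend to zero. Then \eqref{pic}, and \eqref{bil} with $r=2$, give for every multiple $\phi$ of $\psi_\lambda$
\begin{equation}\label{mp1}
E_\lambda(\phi)\le\int e(x)\,v^p\phi^2\,dm,\qquad e:=C\big(v^{2q-p}+(q-p)_+W\big).
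\end{equation}
The function $e$ is bounded, independent of $\lambda$, and tends to $0$ at infinity.

There is $R_0>1$, independent of $\lambda$, such that $\omega_\lambda\ge c|x|^{2-p}u^p$ on $\{\psi_\lambda>0\}\setminus B_{R_0}$. For $p\ge2$ this is Proposition \ref{asy}(iii). For $p<2$ it follows from \eqref{est}, because $u(x_\lambda)<u(x)$ forces $|x_\lambda|\ge c|x|$ when $|x|$ is large. Next, $\int_r^\infty\rho^{N-1-p}\Gamma^pd\rho\le Cr^{N-p}\Gamma(r)^p$ for $r\ge1$. Integrating by parts along rays, we get $\int|x|^{-p}\Gamma^pg^2\le C\int|x|^{2-p}\Gamma^p|\nabla g|^2$ for bounded, locally Lipschitz $g$ vanishing in $B_{R_0}$. After a cut-off this gives
\begin{equation}\label{mp2}
\int v^p\phi^2\,dm\le CE_\lambda(\phi)+C\int_{B_{2R_0}}v^p\phi^2\,dm .
\end{equation}
By \eqref{mp1} and \eqref{mp2}, $\psi_\lambda\equiv0$ when $\lambda$ is very negative. Let $\lambda_0$ be the supremum of those $\lambda<0$ for which $\psi_{\lambda'}\equiv0$ for all $\lambda'\le\lambda$. Suppose that $\lambda_0<0$.

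\emph{Step 2: strict inequality at $\lambda_0$.} We have $u\le u_{\lambda_0}$ in $\Sigma_{\lambda_0}$. By \eqref{refl} and $q\ge1$, we get $-\Delta_pu<-\Delta_pu_{\lambda_0}$ at every point of $\Sigma_{\lambda_0}\setminus\{0_{\lambda_0}\}$, unless $\mu=s=\ts=0$ and $u\equiv u_{\lambda_0}$. In that exceptional case take $\lambda=3\lambda_0/2$. Then $u\le u_\lambda$ in $\Sigma_\lambda$, and $u\not\equiv u_\lambda$ since $u$ is not periodic. So \eqref{refl} gives $V(0)=V(2\lambda_0e_1)<V(\lambda_0e_1)$, contrary to the choice of the origin.

If $u$ and $u_{\lambda_0}$ touch at a point of $\Sigma_{\lambda_0}\setminus\{0_{\lambda_0}\}$ where $\nabla u\ne0$, then $u_{\lambda_0}-u$ is a supersolution of a uniformly elliptic linear equation near that point. It then vanishes nearby, which contradicts the strict inequality. Hence $u<u_{\lambda_0}$ in $\Sigma_{\lambda_0}\setminus\{0_{\lambda_0}\}$ wherever $\nabla u\ne0$.

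\emph{Step 3: compactness.} Choose $\lambda_n\downarrow\lambda_0$ with $\psi_{\lambda_n}\not\equiv0$, and multiples $\phi_n$ of $\psi_{\lambda_n}$ with $\int v^p\phi_n^2\,dm=1$. Their supports stay away from the origin. They are bounded in $L^2_{loc}$, and $E_{\lambda_n}(\phi_n)\le C$. By Step 2, $\phi_n\to0$ a.e. on $\{\nabla u\ne0\}$. Put $o_n:=0_{\lambda_n}$ and $\theta:=(2-p)_+$. We claim that, for every compact set $K\not\ni0$,
\begin{equation}\label{mp3}
\int_K|\nabla u|^{p-1}|x-o_n|^{-\theta}\phi_n^2\,dx\to0 .
\end{equation}
If $p\ge2$, then $\omega_{\lambda_n}\ge c|\nabla u|^{p-2}$ locally. So $\phi_n$ is bounded in $H^1_{loc}(\{\nabla u\ne0\})$, and by Rellich's theorem it tends to $0$ in $L^2(K\cap\{|\nabla u|\ge\eps\})$. The rest of $K$ contributes $O(\eps^{p-1})$.

If $p<2$, then $\omega_{\lambda_n}\ge c|x-o_n|^{2-p}$ locally. The Hardy inequality $\int|x|^{-p}g^2\le C\int|x|^{2-p}|\nabla g|^2$, centered at $o_n$, gives $\int_K|x-o_n|^{-p}\phi_n^2\le C$. So $B_\eps(0_{\lambda_0})$ contributes $O(\eps^{2p-2})$ for large $n$, and outside this ball we argue as before. This proves \eqref{mp3}.

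Now test the equation for $u$ with $\eta\phi_n^2$, where $0\le\eta\in C_0^\infty(\R^N\setminus\{0\})$. Since $Qu^{p-1}\ge c>0$ on the support of $\eta$,
\[
c\int\eta\phi_n^2\le\int|\nabla u|^{p-1}|\nabla\eta|\phi_n^2+2E_{\lambda_n}(\phi_n)^{1/2}\Big(\int\eta^2\frac{|\nabla u|^{2p-2}}{\omega_{\lambda_n}}\phi_n^2\Big)^{1/2}.
\]
The right side tends to $0$ by \eqref{mp3}. Thus $\phi_n\to0$ in $L^2_{loc}(\R^N)$. Then \eqref{mp1} gives $E_{\lambda_n}(\phi_n)\to0$, and \eqref{mp2} contradicts the normalization. Hence $\lambda_0=0$.
\end{proof}

\section{Uniqueness of radial solutions}\label{s5}
In this section all solutions are nontrivial, radial about $0$ and nonincreasing. Then $f$ and $V$ are nonincreasing too. We regard radial functions as functions of $r$ or of $t=\log r$, as convenient.

We say that a positive continuous function $g$ has \emph{order $\alpha$} at $0$ (at $\infty$) if $g\asymp r^\alpha(1+|\log r|)^\beta$ for some $\beta$ and all $r\le1$ (all $r\ge1$). As $\lambda\to\infty$,
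\begin{equation}\label{ord}
\begin{aligned}
&g(\lambda r)/g(r)\to\infty\ \text{ uniformly in }r\le1/\lambda,&&\text{if $g$ has positive order at }0,\\
&g(\lambda r)/g(r)\to0\ \text{ uniformly in }r\ge r_1>0,&&\text{if $g$ has negative order at }\infty .
\end{aligned}
\end{equation}
By \eqref{est}, any two solutions are comparable, and
\[
V(r)\asymp r^{-\sigma}\int_0^r\Gamma^q\rho^{N-1-\ts}d\rho+\int_r^\infty\Gamma^q\rho^{N-1-\ts-\sigma}d\rho .
\]
So $V$ and $W$ have an order at both ends. By Proposition \ref{asy}, $W$ has positive order at $0$, and in the fast case it has negative order at $\infty$.

\subsection{The equation for the logarithmic derivative}
The function $w=-ru'/u$ is nonnegative and bounded. By \eqref{ric}, $\zeta:=w^{p-1}-\gamma_1^{p-1}$ is $C^1$ and solves
\begin{equation}\label{ode}
\dot\zeta+F(w)=W>0 .
\end{equation}

\begin{lem}\label{basic}
We have $\gamma_1<w<\gamma_2$. The function $w-\gamma_1$ is integrable on $(-\infty,0)$ and tends to $0$ at $-\infty$. In the fast case, $\gamma_2-w$ is integrable on $(0,\infty)$ and tends to $0$ at $+\infty$.
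\end{lem}

\begin{proof}
We have $\dot\zeta>0$ whenever $w\notin(\gamma_1,\gamma_2)$. If $w(t_0)\le\gamma_1$, then $w\le w(t_0-1)<\gamma_1$ on $(-\infty,t_0-1]$. So $\dot\zeta\ge c>0$ there, which contradicts $w\ge0$. In the same way, $w(t_0)\ge\gamma_2$ would make $w$ unbounded. Integrability follows from $u\asymp\Gamma$. The limits follow because $\dot\zeta$ is bounded.
\end{proof}

For $w>\gamma_1$, define
\[
M(w):=(p-1)\frac{w^p-\gamma_1^p}{w^{p-1}-\gamma_1^{p-1}},\qquad\Theta(w):=s+(q-p)w+M(w).
\]
Then $F(w)=\zeta\,(N-p-M(w))$ and $M(\gamma_1+)=p\gamma_1$. By convexity or concavity of $x^{p-1}$,
\begin{equation}\label{sec}
\frac{w^{p-1}-x^{p-1}}{w^{p-2}(w-x)}\quad\text{lies between $1$ and $p-1$ for }0\le x<w .
\end{equation}

\begin{lem}\label{theta}
The derivative $M'$ is positive and bounded, and $\Theta$ is nonnegative and nondecreasing.
\end{lem}

\begin{proof}
Differentiating $M=p\int_{\gamma_1}^wx^{p-1}dx\big/\int_{\gamma_1}^wx^{p-2}dx$, we find
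\[
M'(w)=\frac{p(p-1)}2\cdot\frac{\int_{\gamma_1}^wx^{p-2}w^{p-2}(w-x)\,dx}{\int_{\gamma_1}^wx^{p-2}(w^{p-1}-x^{p-1})\,dx}.
\]
By \eqref{sec}, $M'$ lies between $\frac p2$ and $\frac{p(p-1)}2$. If $p\ge2$, this gives $\Theta'\ge q-\frac p2>0$. If $p<2$, write
\[
\Theta(w)=s+(q-1)w+(p-1)\gamma_1^{p-1}\frac{w-\gamma_1}{w^{p-1}-\gamma_1^{p-1}} .
\]
Here $q\ge1$, and the last quotient is nondecreasing because $w^{p-1}$ is concave. Finally, $\Theta(\gamma_1+)=s+q\gamma_1\ge0$.
\end{proof}

Define the nonincreasing function $h:=\exp\big(-\int_0^t\Theta(w)\,dt'\big)$, and put
\begin{equation}\label{psi}
\Psi:=\zeta\,r^{N-p+s}u^{p-q}h=C\zeta\exp\int_0^t\big(N-p-M(w)\big)\,dt' .
\end{equation}
By \eqref{ode}, $\dot\Psi=\Psi W/\zeta=r^NVh$. Since $N-p-p\gamma_1>0$, we have $\Psi\to0$ as $r\to0$. Hence
\begin{equation}\label{flux}
\Psi(r)=\int_0^rVh\,\rho^{N-1}d\rho,\qquad P:=\frac W\zeta=\frac{r^NVh}{\Psi},\qquad\frac d{dt}\log\zeta=P+M(w)-(N-p).
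\end{equation}
As $Vh$ is nonincreasing, $0<P\le N$. So $\log\zeta$ is Lipschitz in $t$. It follows that
\begin{equation}\label{inf}
\inf_{t\ge T}w(t)>\gamma_1\qquad\text{for every }T .
\end{equation}
Indeed, otherwise $w(t_n+\cdot)\to\gamma_1<a$ locally uniformly for some $t_n\to\infty$, and this contradicts $u\asymp\Gamma$. In the fast case $\Psi$ is bounded, because $N-p-M(w)=F(w)/\zeta\le C(\gamma_2-w)$ is integrable on $(0,\infty)$.

\subsection{Comparison of two solutions}
Let $u_1,u_2$ be two solutions, and mark the associated quantities with subscripts. Let $\cR$ be as in Lemma \ref{ratio}, and put
\[
X:=\log\frac{\zeta_2}{\zeta_1},\qquad\cS(r):=\frac1{\Psi_1(r)}\int_0^rV_2h_1\rho^{N-1}d\rho .
\]
Write $G(r):=\int_0^rV_1\rho^{N-1}d\rho$. Fubini's theorem, applied to $h_1(\rho)=h_1(r)+\int_\rho^r|h_1'|$, gives
\begin{equation}\label{avg}
\cS(r)-\cR(r)=\frac1{\Psi_1(r)}\int_0^r\big(\cR(\rho)-\cR(r)\big)G(\rho)|h_1'(\rho)|\,d\rho .
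\end{equation}
If $w_2\ge w_1$ on $(-\infty,\log r]$, then $h_2/h_1$ is nonincreasing on $(0,r]$ by Lemma \ref{theta}. In that case \eqref{flux} gives
\begin{equation}\label{PP}
\frac{P_2(r)}{P_1(r)}\le\frac{V_2(r)}{V_1(r)\,\cS(r)} .
\end{equation}
We also have, in general,
\begin{equation}\label{X}
\dot X=P_2-P_1+M(w_2)-M(w_1).
\end{equation}

\begin{lem}\label{strict}
Suppose that $w_2\ge w_1$ on $\R$ and $w_2\not\equiv w_1$. Then $\cR'<0$, and $\inf_{t\le T}X(t)>0$ for every $T$. In the fast case, $\limsup_{t\to\infty}W_2/W_1<1$.
\end{lem}

\begin{proof}
The ratio $f_2/f_1=(u_2/u_1)^q$ is nonincreasing and not constant. By Lemma \ref{ratio} and \eqref{avg}, $\cR'<0$ and $V_2/V_1<\cR\le\cS$. So $P_2<P_1$ by \eqref{PP}. By \eqref{sec}, $dw/d\log\zeta\le C(w-\gamma_1)$. Hence \eqref{X} and Lemma \ref{theta} give
\[
\dot X<C(w_2-\gamma_1)X .
\]
Thus $X\exp\big(-C\int_{-\infty}^t(w_2-\gamma_1)\big)$ is nonnegative and strictly decreasing. The lower bound for $X$ follows.

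In the fast case, $\Psi_1$ is bounded, while $G(\infty)=\infty$ because $V_1\ge cr^{-\sigma}$ for $r\ge1$. So $h_1$ is not constant, and \eqref{avg} gives $\cS-\cR\ge c>0$ for large $r$. Moreover, $\cR$ is bounded and $X\to0$. The last claim follows from $W_2/W_1=e^XP_2/P_1\le e^X\cR/\cS$.
\end{proof}

The next lemma gives the order of $w_1$ and $w_2$ near the two ends. In the slow cases we use the condition
\begin{equation}\label{CT}
\cR'<0\ \text{ on }[e^T,\infty)\qquad\text{and}\qquad\cR\ge\cR(e^T)\ \text{ on }(0,e^T].
\end{equation}

\begin{lem}\label{ends}
\begin{itemize}
\item[(i)] If $W_2>W_1$ and $w_1,w_2<a$ on $(-\infty,T]$, then $w_2>w_1$ there.
\item[(ii)] In the fast case, if $W_2<W_1$ and $w_1,w_2>a$ on $[T,\infty)$, then $w_2>w_1$ there.
\item[(iii)] In the slow cases, if $w_2>w_1$ on $(-\infty,T]$ and \eqref{CT} holds, then $w_2>w_1$ on $\R$.
\end{itemize}
\end{lem}

\begin{proof}
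The difference $d=\zeta_2-\zeta_1$ solves $\dot d=W_2-W_1+F(w_1)-F(w_2)$. In (i), $\dot d>0$ whenever $d\le0$. So $d(t_0)\le0$ is incompatible with $d(-\infty)=0$. In (ii), $\dot d<0$ whenever $d\le0$, and we use $d(+\infty)=0$.

In (iii), recall that $q<p$. By \eqref{CT} and \eqref{avg}, $V_2/V_1<\cR\le\cS$ on $[e^T,\infty)$. Hence $\cS$ is decreasing there. Suppose that $X$ has a first zero $t_0=\log\bar r>T$. By \eqref{PP} and \eqref{X}, $\dot X(t_0)<0$. Let $(t_0,t_1)$ be the maximal interval on which $X<0$, and let $t=\log r$ belong to it.

Multiply $h_2$ and $\Psi_2$ by a constant so that $h_2(\bar r)=h_1(\bar r)$. Then $h_2\ge h_1$ on $(0,\bar r]$, so $\nu:=\Psi_2(\bar r)/\Psi_1(\bar r)\ge\cS(\bar r)\ge\cS(r)$. On $[\bar r,r]$ the ratio $h_2/h_1$ is nondecreasing. Therefore
\begin{align*}
\frac{h_1(r)}{h_2(r)}\Psi_2(r)&\le\Psi_2(\bar r)+\int_{\bar r}^rV_2h_1\rho^{N-1}d\rho
=\nu\Psi_1(\bar r)+\cS(r)\Psi_1(r)-\cS(\bar r)\Psi_1(\bar r)\\
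&\le\nu\Psi_1(\bar r)+\cS(\bar r)\big(\Psi_1(r)-\Psi_1(\bar r)\big)\le\nu\Psi_1(r).
\end{align*}
By \eqref{psi}, $e^X=\frac{h_1\Psi_2}{h_2\Psi_1}(u_2/u_1)^{q-p}$. We conclude that
\[
X(t)\le-(p-q)\int_{t_0}^t(w_1-w_2)\,dt'\qquad\text{for }t_0<t<t_1 .
\]
Hence $t_1=\infty$, and $X\le-c<0$ for large $t$. By \eqref{inf}, $w_1-w_2\ge c'>0$ for large $t$. This contradicts $u_1\asymp u_2$.
\end{proof}

To verify \eqref{CT} in the slow cases, we use
\begin{equation}\label{cV}
\cV(r):=r^{\sigma-N}\int_{B_r}V=\int\chi_1(y/r)f(y)\,dy,\qquad r\cV'(r)=\int\tilde\chi(y/r)f(y)\,dy,
\end{equation}
where $\tilde\chi:=-y\cdot\nabla\chi_1=k_1-(N-\sigma)\chi_1$. The function $\tilde\chi$ is positive for $|y|\ne0,1$, locally integrable, and bounded at infinity. Since $\chi_1$ is smooth near $0$ and $\Delta\chi_1(0)<0$, the quotient $\tilde\chi(y)/|y|^2$ has a positive limit at $0$.

In the slow cases $f$ has order less than $-N$ at infinity. So $\cV$ increases to $\chi_1(0)\int f<\infty$, and
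\[
j(r):=\frac{r\cV'(r)}{\cV(r)}\asymp r^{-2}\int_{B_{2r}}|y|^2f\,dy\qquad(r\ge1)
\]
has negative order at $\infty$. At $0$, the function $\cV\asymp r^\sigma V$ has order $\min\{\sigma,N-\ts-q\gamma_1\}$, which is positive by \eqref{exp}. Note that $\cR=\cV_2/\cV_1$.

\subsection{The sliding argument}
The solution $u^\tau(x):=e^{a\tau}u(e^\tau x)$ has $w^\tau=w(\cdot+\tau)$ and $W^\tau=W(\cdot+\tau)$.

\begin{lem}\label{start}
For all sufficiently large $\tau$, we have $w_2^\tau\ge w_1$ on $\R$.
\end{lem}

\begin{proof}
Choose $T_0>0$ such that $w_1,w_2<a$ on $(-\infty,-T_0]$ and, in the fast case, $w_1,w_2>a$ on $[T_0,\infty)$. By \eqref{inf}, there is $T\le-T_0$ with $\sup_{t\le T}w_1<\inf_{t\ge-T_0}w_2$. For large $\tau$, \eqref{ord} gives $W_2^\tau>W_1$ on $(-\infty,-T_0-\tau]$. Lemma \ref{ends}(i) and the choice of $T$ then give $w_2^\tau>w_1$ on $(-\infty,T]$.

In the fast case, $w_2^\tau\to\gamma_2$ uniformly on $[T,T_0]$, so $w_2^\tau>w_1$ there for large $\tau$. On $[T_0,\infty)$ we have $W_2^\tau<W_1$ by \eqref{ord}, and Lemma \ref{ends}(ii) applies.

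In the slow cases, put $\lambda=e^\tau$. Up to a constant factor, the function $\cR$ of the pair $(u_1,u_2^\tau)$ is $\cV_2(\lambda r)/\cV_1(r)$. At $r=e^T$ this is at most $A:=\cV_2(\infty)/\cV_1(e^T)$. By \eqref{ord}, we can fix $r_1<e^T$ such that $\cV_2(r/r_1)>A\cV_1(r)$ for $r\le r_1$. As $\cV_2$ is increasing, we get $\cR>\cR(e^T)$ on $(0,r_1]$ whenever $\lambda\ge1/r_1$. On $[r_1,\infty)$, \eqref{ord} gives $r\cR'/\cR=j_2(\lambda r)-j_1(r)<0$ for large $\lambda$. So \eqref{CT} holds, and Lemma \ref{ends}(iii) applies.
\end{proof}

\begin{lem}\label{open}
If $w_2\ge w_1$ on $\R$ and $w_2\not\equiv w_1$, then $w_2^\tau\ge w_1$ on $\R$ for all sufficiently small $|\tau|$.
\end{lem}

\begin{proof}
Since $w_2$ is bounded, $u_2^\tau/u_2\to1$ uniformly as $\tau\to0$. The same then holds for the corresponding ratios of $f_2$, $V_2$ and $W_2$. In the slow cases it also holds for $\cV_2$ and $\cV_2'$, because the kernels in \eqref{cV} are positive. Since $\log\zeta_2$ is Lipschitz, Lemma \ref{strict} shows that for each fixed $T$,
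\[
w_2^\tau>w_1\ \text{ on }(-\infty,T]\qquad\text{if $|\tau|$ is small.}
\]
In the fast case, choose $T$ and $\eps>0$ such that $W_2\le(1-\eps)W_1$ and $w_1,w_2>a$ on $[T-1,\infty)$. Then Lemma \ref{ends}(ii) applies to $(u_1,u_2^\tau)$ for small $|\tau|$.

In the slow cases, $\phi:=f_2/f_1$ is bounded and strictly decreasing, and $\cR$ decreases to $\cR_\infty:=\int f_2/\int f_1$. We claim that
\begin{equation}\label{Pi}
\limsup_{r\to\infty}\cV_2'(r)/\cV_1'(r)<\cR_\infty .
\end{equation}
Choose $b$ with $\phi(b)=\cR_\infty$. Then
\[
\int|y|^2(\phi-\cR_\infty)f_1=\int(|y|^2-b^2)(\phi-\cR_\infty)f_1\in[-\infty,0).
\]
So there is $\rho>b$ with $\int_{B_\rho}|y|^2(\phi-\cR_\infty)f_1<0$. By \eqref{cV}, $\cV_2'/\cV_1'$ is the mean of $\phi$ with respect to $\tilde\chi(y/r)f_1(y)\,dy$. As $r\to\infty$, the mean over $B_\rho$ tends to the mean with respect to $|y|^2f_1\,dy$, which is less than $\cR_\infty$. The mean over the complement of $B_\rho$ is at most $\phi(\rho)<\cR_\infty$. This proves \eqref{Pi}.

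Hence there are $\eps,r_1>0$ such that
\[
\cV_2'/\cV_1'\le(1-\eps)\cR\ \text{ on }[r_1,\infty),\qquad\cR(2r_1)\le(1-\eps)\inf_{(0,r_1]}\cR .
\]
For small $|\tau|$, both inequalities hold for $(u_1,u_2^\tau)$ with $\eps/2$ in place of $\eps$. The first one gives $\cR'<0$ on $[r_1,\infty)$. So \eqref{CT} holds with $e^T=2r_1$, and Lemma \ref{ends}(iii) applies.
\end{proof}

\begin{prop}\label{uniq}
Any two nontrivial radial nonincreasing solutions of \eqref{gen} differ by a dilation. For each of them, $w$ is strictly increasing.
\end{prop}

\begin{proof}
The set $\{\tau:w_2^\tau\ge w_1\text{ on }\R\}$ is closed, and it is nonempty by Lemma \ref{start}. It is bounded below, because $w_2(-\infty)=\gamma_1<w_1(0)$. Let $\tau$ be its minimum. By Lemma \ref{open}, $w_2^\tau\equiv w_1$, so $u_2^\tau=cu_1$ for some $c>0$. The equation gives $c^{p-1}=c^{2q-1}$, and hence $c=1$.

Now take $u_1=u_2$. By Lemma \ref{basic}, $w$ is not periodic. So the set of $\tau>0$ with $w^\tau\ge w$ is nonempty, open and closed in $(0,\infty)$. It is therefore all of $(0,\infty)$, and the inequality is strict by Lemma \ref{strict}.
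\end{proof}

\section{Proofs of the main theorems}\label{s6}
Theorem \ref{T2} follows from Lemma \ref{reg}, Propositions \ref{asy} and \ref{sym}, and the inequality $w>0$ in Lemma \ref{basic}. For the remaining proofs, note that on radial functions $\K$ is convolution in $t$ with
\[
e^{(\ts-s)t/2}K(t),\qquad K(t):=\int_{\mathbb S^{N-1}}(2\cosh t-2\omega_1)^{-\sigma/2}\,dS(\omega).
\]
The function $K$ is even, positive and integrable.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $u$ be a nontrivial solution. By Theorem \ref{T2} and Proposition \ref{uniq}, it is radial and $\dot v/v=a-w$ is decreasing. So $g:=v^q$ is log-concave in $t$. Both $g$ and $\dot g$ decay exponentially. Since $dF/d\zeta=p(a-w)$, equation \eqref{ode} gives
\[
\frac d{dt}\big(v^pF(w)\big)=p(a-w)v^pW=\frac pq\,\dot g\,\K g .
\]
The function $A(\theta):=\int g(t+\theta)g(t)\,dt$ is even and log-concave, and it vanishes at infinity. Hence $A'\le0$ and $A'\not\equiv0$ on $(0,\infty)$. Integrating the last identity, we get
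\[
0=\int_\R\dot g\,\K g\,dt=2\int_0^\infty\sinh\frac{(\ts-s)\theta}2\,K(\theta)A'(\theta)\,d\theta .
\]
This forces $s=\ts$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and Theorem \ref{T1}]
By Theorem \ref{T2} and Proposition \ref{uniq}, only existence remains. We use a one-dimensional form of the concentration-compactness argument of \cite{Lions}. On $W^{1,p}(\R)$ put
\[
\mathcal E(v):=\int\big(|\dot v-av|^p-\mu|v|^p\big)dt,\qquad\mathcal D(v):=\int|v|^q\,K\ast|v|^q\,dt,\qquad S_0:=\inf\frac{\mathcal E}{\mathcal D^{p/2q}} .
\]
By Hardy's inequality, $\mathcal E(v)\asymp\|v\|_{W^{1,p}}^p$. Also $\mathcal D(v)\le C\|v\|_{L^\infty}^{2q-p}\|v\|_{L^p}^p$, so $S_0>0$. Let $v_n\ge0$ be a minimizing sequence with $\mathcal D(v_n)=1$. After translations, a subsequence converges weakly and locally uniformly to some $v\ne0$.

Choose $R_n\to\infty$ so slowly that $\|v_n-v\|_{L^p(|t|<R_n+2)}\to0$. Cutting off in $\{R_n<|t|<R_n+2\}$, we obtain an inner part and an outer part of $v_n$ with disjoint supports. The inner part tends to $v$ in $L^p\cap L^{2q}$, the outer part tends weakly to $0$, and the cut-off errors vanish. With $\theta:=\mathcal D(v)\in(0,1]$, the value of $\mathcal D$ on the outer part tends to $1-\theta$. Therefore
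\[
S_0\ge\mathcal E(v)+S_0(1-\theta)^{p/2q}\ge S_0\big(\theta^{p/2q}+(1-\theta)^{p/2q}\big).
\]
Since $p<2q$, we get $\theta=1$, and $v$ is a minimizer.

A positive multiple $U$ of $|x|^{-a}v(\log|x|)$ then satisfies \eqref{gen} against radial test functions. (If $q=1$, we drop the absolute values in $\mathcal D$ before taking variations; this does not change the infimum.) Averaging a general test function over rotations shows that $U$ is a weak solution.

Theorem \ref{T1} is the case $\sigma=2p$, $s=\ts=0$, in which $q=p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Symmetric decreasing rearrangement does not increase the right side of \eqref{ineq}. By \cite{BLL}, it does not decrease the left side. So the radial minimizer found above is an extremal. If $u$ is any extremal, then so is $|u|$, and a multiple of $|u|$ solves \eqref{gen}. Hence $|u|$ is locally bounded away from zero in $\R^N\setminus\{0\}$, and $u$ has constant sign. The claim follows from Theorem \ref{T3}(ii).
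\end{proof}

\end{document}
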